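# Lancaster couplings of Poisson vectors and Poisson processes without the hypergroup property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffiths characterized the exchangeable pairs of Poisson vectors that are diagonal in multivariate Poisson–Charlier polynomials, assuming that the underlying basis has the hypergroup property. We solve this problem for arbitrary bases, unequal margins, and Poisson processes on any σ-finite standard Borel space. The solution follows from a representation theorem that does not require diagonalizability. We also show that Griffiths' sufficient condition for multivariate Meixner mixtures, whose necessity he left open, is not necessary.

## 1. Known results and what is new

The Lancaster problem asks for which sequences $(\rho_n)$ the bilinear series $\sum\rho_nP_n(x)Q_n(y)$ in given orthonormal polynomials defines a coupling of their orthogonality measures.

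For two equal one-dimensional Poisson margins, the answer is the set of moment sequences on $[0,1]$; see Tyan and Thomas [TT] and Koudou [K]. Griffiths and Milne [GM] treated products of one-dimensional polynomials and the corresponding bivariate Poisson processes.

For other bases, the best result I know is the following. Let $\mu\in(0,\infty)^d$ and $p=\mu/|\mu|$. Let $u^{(0)}\equiv1,u^{(1)},\dots,u^{(d-1)}$ be an orthogonal basis of $L^2(p)$, with squared norms $h_k$.

**Theorem (Griffiths [G, Theorem 3]).** *Assume that $u^{(k)}_d=1$ for all $k$ and that the hypergroup property holds:*
$$\mathfrak s(i,j,l):=\sum_{k=0}^{d-1}h_k^{-1}u_i^{(k)}u_j^{(k)}u_l^{(k)}\ge0\quad\text{for all }i,j,l.$$
*When both margins are Poisson$(\mu)$ and both use the Poisson–Charlier polynomials built on $u$, the Lancaster sequences are exactly*
$$\rho_n=\mathbb E\prod_k\Big(\sum_{l=1}^d u_l^{(k)}\xi_l\Big)^{n_k},$$
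*where $\xi$ is a random vector with $\xi\ge0$ and $|\xi|\le1$.*

On general spaces, Surgailis [S] and Roy [R] showed that the second quantization of a *single* operator is Markov exactly when that operator is doubly sub-Markov. In Lancaster terms, this settles the geometric sequences $\rho_n=\prod z_k^{n_k}$.

The new results are as follows.

* **Theorem 1** classifies all couplings of two Poisson processes whose correlations are built from a given space of operators, provided that the space has a nonnegative separating vector.
* **Corollary 2** solves the Poisson–Charlier Lancaster problem for every pair of orthonormal families. It removes the hypergroup property, the equality of margins and bases, the constant basis function, and finite dimension from Griffiths' theorem.
* **Theorem 5** answers negatively the question left open in [G, Theorem 5].

Corollaries 3 and 4 give applications to continuous-time chains and to ergodic theory.

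The proof of Theorem 1 uses two classical ideas. One is the scaling limit of Sarmanov and Bratoeva [SB] and [TT], also used in [G]. The other is the operator solution of bounded moment problems (cf. Berg and Maserick [BM]). The new ingredient is that positivity along one separating direction produces an entire random operator.

## 2. The main theorem

Let $(E,\mu)$ and $(E',\nu)$ be σ-finite standard Borel measure spaces. Atoms are allowed, so finite sets give Poisson vectors. Put $H=L^2(\mu)$ and $H'=L^2(\nu)$, over the reals. Let $H_0$ and $H_0'$ consist of the bounded functions vanishing outside a set of finite measure. Spaces of operators carry the weak operator topology.

A *coupling* is a joint law of Poisson processes $X,Y$ with intensities $\mu,\nu$. We use the following standard facts about multiple Wiener–Itô integrals [LP, Chapters 12 and 18]. For symmetric tensors $a,b$,
$$\mathbb E[I^X_m(a)I^X_n(b)]=\delta_{mn}\,n!\,\langle a,b\rangle .$$
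For $g\in H_0$,
$$\mathcal E_X(g):=e^{-\mu(g)}\prod_{x\in X}(1+g(x))=\sum_{n\ge0}\frac{I_n^X(g^{\otimes n})}{n!}\quad\text{in }L^2,$$
where points are counted with multiplicity. These variables span a dense subspace of $L^2(\sigma(X))$.

**Elementary couplings.** Let $\mathcal D$ be the set of bounded operators $A:H\to H'$ such that
$$0\le\langle A1_B,1_C\rangle\le\min(\mu(B),\nu(C))\tag{1}$$
for all sets $B,C$ of finite measure. These are the doubly sub-Markov operators.

Since the spaces are standard Borel, the positive bimeasure in (1) extends to a measure $m_A$ on $E\times E'$. Its marginals are at most $\mu$ and $\nu$, so Cauchy–Schwarz gives $\|A\|\le1$. Hence $\mathcal D$ is convex, compact and metrizable.

Take a Poisson process of pairs with intensity $m_A$ and project it to $E$ and to $E'$. Add independent Poisson processes to bring the two intensities up to $\mu$ and $\nu$. This is the usual Poisson joining [R], and we denote it by $P_A$. The Poisson generating functional gives
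$$\mathbb E_A[\mathcal E_X(g)\mathcal E_Y(f)]=e^{\langle Ag,f\rangle}.\tag{2}$$
By density, $A\mapsto\mathbb E_A[\phi(X)\psi(Y)]$ is continuous for all square-integrable $\phi,\psi$. Mixtures of the $P_A$ are therefore well defined.

**Definition.** Let $\mathcal M$ be a closed linear space of bounded operators $H\to H'$. Let $\mathcal M^{(n)}$ be the closed span of the operators $A_1\otimes\dots\otimes A_n$ with $A_i\in\mathcal M$. A coupling has *type $\mathcal M$* if there are $T_n\in\mathcal M^{(n)}$, with $T_0=1$, such that
$$\mathbb E\big[I_m^X(g^{\otimes m})I_n^Y(f^{\otimes n})\big]=\delta_{mn}\,n!\,\langle T_ng^{\otimes n},f^{\otimes n}\rangle\tag{3}$$
for all $m,n\ge0$, $g\in H$ and $f\in H'$.

**Theorem 1.** *Suppose there is $g_0\ge0$ in $H$ such that $A\mapsto Ag_0$ is injective on $\mathcal M$. Then a coupling has type $\mathcal M$ if and only if it equals*
$$\int P_A\,\pi(dA)$$
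*for a probability measure $\pi$ on $\mathcal D\cap\mathcal M$. The measure $\pi$ is unique. In particular, the extreme couplings of type $\mathcal M$ are exactly the $P_A$ with $A\in\mathcal D\cap\mathcal M$.*

We call $g_0$ a *separating vector*. Section 4 shows that one always exists in the Lancaster problem. Other examples are:

* multiplication operators, with any $g_0>0$;
* translation-invariant operators on $L^2(\mathbb R^m)$, with $g_0$ Gaussian;
* convolution operators on any countable group, with $g_0$ the indicator of the identity.

The hypothesis cannot simply be deleted. Take two-point spaces with counting measure, let $\mathcal M$ consist of all matrices, and let $A_0$ have all entries $1/4$. Put $A=A_0+O/8\in\mathcal D$, with $O$ uniform either on the rotations or on the reflections of $\mathbb R^2$. For each $g$, the vector $Og$ has the same law in both cases. By (2), these two different mixing measures give the same coupling.

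## 3. Proof of Theorem 1

**Sufficiency.** Replace $g,f$ by $sg,tf$ in (2) and compare coefficients. It follows that the mixture satisfies (3) with the weak integral $T_n=\int A^{\otimes n}\pi(dA)$, which lies in $\mathcal M^{(n)}$.

**Uniqueness.** The coupling determines $\int\langle Ag_0,f\rangle^n\pi(dA)$ for all $f$ and $n$. It therefore determines the law of the bounded random vector $Ag_0$. The map $A\mapsto Ag_0$ is continuous and injective from the compact set $\mathcal D\cap\mathcal M$ to $H'$ with its weak topology. So this law determines $\pi$.

**Necessity.** Fix a coupling of type $\mathcal M$. Averaging over simultaneous permutations of the tensor factors, we may assume that each $T_n$ intertwines these permutations.

Let $V$ be the algebraic tensor product $H\otimes H'$ with the projective norm. Its dual is the space of bounded operators $H\to H'$, under the pairing $(g\otimes f)(A)=\langle Ag,f\rangle$. The associated weak* topology is the weak operator topology. Let $N\subset V$ be the annihilator of $\mathcal M$. Since $\mathcal M$ is closed, it is the annihilator of $N$.

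Define a linear functional $L$ on the symmetric algebra $S(V)$ by $L(1)=1$ and
$$L\Big(\prod_{i=1}^n(g_i\otimes f_i)\Big)=\langle T_n(g_1\otimes\dots\otimes g_n),f_1\otimes\dots\otimes f_n\rangle.$$
It has three properties:

* **(a)** $|L(\omega_1\cdots\omega_n)|\le\|T_n\|\prod\|\omega_i\|$ for $\omega_i\in V$.
* **(b)** $L(\omega_1\cdots\omega_n)=0$ if some $\omega_i\in N$.
* **(c)** $|L((g\otimes f)^n)|\le\|g\|^n\|f\|^n$.

Property (a) is immediate. For (b), the expression is linear and continuous in $T_n$, and at $A_1\otimes\dots\otimes A_n$ it equals $\prod\omega_i(A_i)=0$. Property (c) is Cauchy–Schwarz in (3).

By (a) and (c), the function
$$\Phi(g,f)=\sum_{n\ge0}\frac{L((g\otimes f)^n)}{n!}$$
is norm continuous on $H\times H'$. It satisfies $\Phi(tg,f)=\Phi(g,tf)$, and (3) gives
$$\mathbb E[\mathcal E_X(g)\mathcal E_Y(f)]=\Phi(g,f)\qquad(g\in H_0,\ f\in H_0').\tag{4}$$

*Step 1: positivity along one nonnegative direction.* Let $0\le g\in H_0$ and $f_1,\dots,f_k\in H_0'$. For $t>0$, the variable $\mathcal E_X(tg)$ is a probability density. Write $\mathbb E_t$ for expectation under this density.

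For $s\in\mathbb R^k$ put $f=\sum s_if_i$ and $r_t=e^{f/t}-1\in H_0'$. As $t\to\infty$, we have $\nu(r_t)\to0$ and $tr_t\to f$ in $H'$. So (4) gives
$$\mathbb E_t\,e^{Y(f)/t}=e^{\nu(r_t)}\Phi(tg,r_t)=e^{\nu(r_t)}\Phi(g,tr_t)\longrightarrow\Phi(g,f).$$
Thus the moment generating functions of $(Y(f_i)/t)_{i\le k}$ converge on all of $\mathbb R^k$. Their derivatives at $0$ then converge as well. For every real polynomial $P$ we obtain
$$L\big(P(g\otimes f_1,\dots,g\otimes f_k)\big)=\lim_{t\to\infty}\mathbb E_t\,P\big(Y(f_1)/t,\dots,Y(f_k)/t\big).$$
In particular,
$$L\big(P(g\otimes f_1,\dots,g\otimes f_k)^2\big)\ge0,\tag{5}$$
and, for $f\ge0$ and $P$ in one variable,
$$L\big((g\otimes f)\,P(g\otimes f)^2\big)\ge0.\tag{6}$$
By (a), these inequalities extend to all $g\ge0$ in $H$, all $f_i\in H'$, and all $f\ge0$ in $H'$.

*Step 2: positivity on all squares.* An operator annihilating $N+g_0\otimes H'$ lies in $\mathcal M$ and kills $g_0$, so it is zero. By Hahn–Banach, $N+g_0\otimes H'$ is dense in $V$.

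Write any $q\in S(V)$ as $P(\omega_1,\dots,\omega_k)$. Approximate each $\omega_i$ by $\eta_i+g_0\otimes f_i$ with $\eta_i\in N$. Properties (a), (b) and inequality (5) give $L(q^2)\ge0$.

*Step 3: a random operator.* The form $(q,q')\mapsto L(qq')$ is positive semidefinite. Let $\mathcal H$ be the complexification of the associated Hilbert space.

Fix $q\in S(V)$ and $\omega=g\otimes f$ with $\|g\|=\|f\|=1$. Put $c_n=L(\omega^{2n}q^2)\ge0$. Cauchy–Schwarz and (c) give
$$c_n^2\le c_{n-1}c_{n+1},\qquad c_n\le L(\omega^{4n})^{1/2}L(q^4)^{1/2}\le L(q^4)^{1/2}.$$
A bounded log-convex sequence is nonincreasing, so $c_1\le c_0$. By the definition of the projective norm, multiplication by any $\omega\in V$ therefore defines a self-adjoint operator $M_\omega$ on $\mathcal H$ with $\|M_\omega\|\le\|\omega\|$.

These operators generate a commutative unital $C^*$-algebra. Each character $\chi$ gives a real linear functional $\omega\mapsto\chi(M_\omega)$ of norm at most one, that is, a contraction $A_\chi:H\to H'$. The map $\chi\mapsto A_\chi$ is continuous.

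The vector state at $1\in\mathcal H$ is a probability measure on the characters. Its image $\pi$ is a probability measure on the compact metrizable set of contractions, and
$$L(\omega_1\cdots\omega_n)=\int\omega_1(A)\cdots\omega_n(A)\,\pi(dA).$$
For $\omega\in N$, property (b) gives $\int\omega(A)^2\pi(dA)=0$. Hence $\operatorname{supp}\pi\subset\mathcal M$. Moreover,
$$\Phi(g,f)=\int e^{\langle Ag,f\rangle}\pi(dA).\tag{7}$$

*Step 4: the support lies in $\mathcal D$.* Fix $B,C$ of finite measure and put $W(A)=\langle A1_B,1_C\rangle$. This function is bounded and continuous on the contractions.

By (6), $\int W\,P(W)^2d\pi\ge0$ for every polynomial $P$, and hence for every continuous $P$. So $W\ge0$ on $\operatorname{supp}\pi$.

For the upper bound, take $g=-(r+1)1_B$ and $f=-2\cdot1_C$, where $r>0$. By (4) and (7),
$$\begin{aligned}\int e^{2(r+1)W}d\pi&=e^{(r+1)\mu(B)+2\nu(C)}\,\mathbb E\big[(-r)^{X(B)}(-1)^{Y(C)}\big]\\&\le e^{(r+1)\mu(B)+2\nu(C)}\,\mathbb E\,r^{X(B)}=e^{2r\mu(B)+2\nu(C)}.\end{aligned}$$
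Letting $r\to\infty$ shows that $W\le\mu(B)$ on $\operatorname{supp}\pi$. Exchanging the roles of $X$ and $Y$ in this estimate gives $W\le\nu(C)$.

Thus $\operatorname{supp}\pi\subset\mathcal D\cap\mathcal M$. By (2), (4), (7) and density, the coupling equals $\int P_A\,\pi(dA)$. ∎

## 4. Consequences

### 4.1 The Lancaster problem for arbitrary bases

Let $(u_k)_{k\in J}$ and $(v_k)_{k\in J}$ be orthonormal families in $H$ and $H'$, with $J$ finite or countable. For a finitely supported multi-index $n$, put $n!=\prod n_k!$ and $z^n=\prod z_k^{n_k}$. The orthonormal Poisson–Charlier polynomials are
$$C_n^u(X)=(n!)^{-1/2}\,I^X_{|n|}\Big(\operatorname{Sym}\bigotimes_k u_k^{\otimes n_k}\Big).$$
For finite $E$ they are generated by $\mathcal E_X(\sum w_ku_k)$. Up to normalization and sign, they include the polynomials of [G, Theorem 1 and Remark 2].

Call $\rho$ a *Lancaster sequence* if some coupling satisfies
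$$\mathbb E[\phi(X)\psi(Y)]=\sum_n\rho_n\,\mathbb E[\phi(X)C_n^u(X)]\,\mathbb E[\psi(Y)C_n^v(Y)]\tag{8}$$
for all square-integrable $\phi,\psi$. This forces $\rho_0=1$ and $|\rho_n|\le1$. For such $\rho$ and finite $E,E'$, it is the usual requirement that $\sum_n\rho_nC_n^u(x)C_n^v(y)\ge0$.

Define
$$A_zg=\sum_kz_k\langle g,u_k\rangle v_k,\qquad \mathcal Z=\{z\in[-1,1]^J:A_z\in\mathcal D\}.$$

**Corollary 2.** *For any two orthonormal families, $\rho$ is a Lancaster sequence if and only if*
$$\rho_n=\int_{\mathcal Z}z^n\,\pi(dz)$$
*for a probability measure $\pi$, which is unique. If $E,E'$ are finite and all $\mu_i,\nu_j$ are positive, put $a_{ij}(z)=\sum_kz_ku_k(i)v_k(j)$. Then $\mathcal Z$ is the polytope*
$$a_{ij}(z)\ge0,\qquad\sum_ja_{ij}(z)\nu_j\le1,\qquad\sum_i\mu_ia_{ij}(z)\le1.$$

*Proof.* The space $\mathcal M=\{A_z:z\in\ell^\infty(J)\}$ is closed. In the complete metric space $\{g\in H:g\ge0\}$, each set $\{\langle g,u_k\rangle=0\}$ is closed. It has empty interior, since adding a small multiple of the positive or negative part of $u_k$ leaves it. By Baire's theorem, some $g_0\ge0$ has $\langle g_0,u_k\rangle\ne0$ for every $k$. This vector is separating.

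Given a bounded $\rho$, define
$$T_m(u_{k_1}\otimes\dots\otimes u_{k_m})=\rho_n\,v_{k_1}\otimes\dots\otimes v_{k_m},$$
where $n$ counts the indices $k_1,\dots,k_m$. Set $T_m=0$ on the orthogonal complement of these tensors. Then $T_m\in\mathcal M^{(m)}$, as it is the weak limit of its finite truncations.

For $|n|=m$,
$$\mathbb E[I_m^X(g^{\otimes m})C_n^u(X)]=m!\,(n!)^{-1/2}\prod_k\langle g,u_k\rangle^{n_k}.$$
So (8) is equivalent to (3) with these $T_m$. In particular, $P_{A_z}$ has the Lancaster sequence $z^n$. Theorem 1 now gives the first claim. In the finite case $m_{A_z}(i,j)=\mu_i\nu_ja_{ij}(z)$, which gives the second. ∎

In Griffiths' setting, but with no hypergroup assumption, the polytope is
$$\mathcal Z=\{z:\ z_0\le1,\ R_{ij}(z)\ge0\text{ for all }i,j\},\qquad R_{ij}(z)=p_j\sum_{k=0}^{d-1}\frac{z_ku_i^{(k)}u_j^{(k)}}{h_k}.\tag{9}$$
Suppose $u_d^{(k)}=1$ for all $k$, and substitute $z_k=\sum_lu_l^{(k)}\xi_l$. The constraints become
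$$\sum_l\xi_l\le1,\qquad\sum_l\xi_l\,\mathfrak s(i,j,l)\ge0.$$
Since $\mathfrak s(d,j,l)=\delta_{jl}/p_j$, they include $\xi\ge0$. They describe the whole simplex exactly when $\mathfrak s\ge0$. This recovers Griffiths' theorem and shows that his description is correct only for hypergroup bases.

**Example.** Take three independent Poisson variables with equal means. Up to scaling, every orthogonal basis containing $1$ has
$$u_i^{(1)}=\cos(\varphi+2\pi i/3),\qquad u_i^{(2)}=\sin(\varphi+2\pi i/3).$$
Put $s=z_1+z_2$ and $t=z_1-z_2$. Then
$$3R_{ij}=z_0+s\cos\tfrac{2\pi(i-j)}3+t\cos\big(2\varphi+\tfrac{2\pi(i+j)}3\big).$$
Let $c_+>0>c_-$ be the largest and smallest of the numbers $\cos(2\varphi+2\pi l/3)$. The constraints (9) read
$$z_0\le1,\qquad z_0+\min(s,-s/2)+\min(c_+t,c_-t)\ge0.$$
In the coordinates $(z_0,s,t)$, this is a pyramid with the five vertices
$$(0,0,0),\quad(1,2,0),\quad(1,-1,0),\quad(1,0,-1/c_+),\quad(1,0,-1/c_-).$$
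It is never a simplex. For these margins Griffiths' theorem therefore applies to no basis, while Corollary 2 applies to all.

### 4.2 Continuous time

Following Bochner [B], Griffiths [G, Remark 9] describes continuous-time eigenvalues as compound Poisson "or a limit form". Corollary 2 identifies all of them, for every basis.

Let $E=E'$ be finite, $\mu=\nu$, and let $u=v$ be an orthonormal basis. Put $\ell(z)=\sum_k(1-z_k)$ and $\mathbf 1=(1,\dots,1)\in\mathcal Z$.

**Corollary 3.** *The sequence $(e^{-t\lambda_n})_n$ is a Lancaster sequence for every $t>0$ if and only if*
$$\lambda_n=b\cdot n+\int_{\mathcal Z\setminus\{\mathbf1\}}(1-z^n)\,\Lambda(dz),$$
*where $b\in\mathbb R_+(\mathbf1-\mathcal Z)$ and $\Lambda$ is a positive measure with $\int\ell\,d\Lambda<\infty$.*

*Proof.* The compact convex set $\mathcal Z$ is closed under coordinatewise products. By Corollary 2, Lancaster sequences are closed under products, mixtures and pointwise limits.

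If $b=r(\mathbf1-z)$, then $(e^{-tb_k})_k$ is a Poisson average of the powers of $z$, so it lies in $\mathcal Z$. A finite $\Lambda$ contributes a Poisson mixture of powers of a Lancaster sequence. A general $\Lambda$ follows by truncation, since $0\le1-z^n\le|n|\ell(z)$. This proves sufficiency.

Conversely, let $\pi_t$ represent $e^{-t\lambda_n}$. The measures $t^{-1}\ell\,\pi_t$ have mass at most $\sum_k\lambda_{e_k}$, where $e_k$ are the unit multi-indices. Push them forward by
$$z\mapsto\big(z,(\mathbf1-z)/\ell(z)\big),\qquad z\ne\mathbf1,$$
to the compact closure of the image. Take a subsequential weak limit $\vartheta$ as $t\downarrow0$.

Since $1-z^n=n\cdot(\mathbf1-z)+O(\ell(z)^2)$, the function $(1-z^n)/\ell(z)$ extends continuously to this closure, with value $n\cdot y$ at $(\mathbf1,y)$. Its $\vartheta$-integral is $\lim_{t\downarrow0}(1-e^{-t\lambda_n})/t=\lambda_n$.

Take $\Lambda=\ell^{-1}\vartheta|_{z\ne\mathbf1}$ and $b=\int_{z=\mathbf1}y\,d\vartheta$. The cone $\mathbb R_+(\mathbf1-\mathcal Z)$ is polyhedral, hence closed, so it contains $b$. ∎

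### 4.3 Poisson suspensions

Let $\tau$ be an invertible measure-preserving map of $(E,\mu)$. Its *Poisson suspension* moves every point of $X$ by $\tau$. A *self-joining* is a coupling invariant under moving both $X$ and $Y$.

The next statement is a Poisson analogue of a theorem of Lemańczyk, Parreau and Thouvenot [LPT] on Gaussian systems. Janvresse, Roy and de la Rue [JRR] obtain its conclusion under non-spectral hypotheses. I recall related work announced by Parreau and Roy, so I include it as an application without claiming priority.

**Corollary 4.** *If the suspension has simple spectrum, then every ergodic self-joining equals $P_A$ for some $A\in\mathcal D$.*

*Proof.* Let $U$ and $\widehat U$ be the Koopman operators of $\tau$ and of its suspension. Let $\mathcal M$ be the closed real span of $\{U^k:k\in\mathbb Z\}$.

The Markov operator of a self-joining commutes with $\widehat U$. By simplicity of the spectrum, it equals $h(\widehat U)$ for a bounded Borel function $h$. On the $n$th chaos it acts as $h(U^{\otimes n})$, a weak limit of complex combinations of the $(U^k)^{\otimes n}$. Taking real parts of the coefficients shows that the joining has type $\mathcal M$.

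Every element of $\mathcal M$ is a Borel function of $U$, so any vector of maximal spectral type is separating. We find a nonnegative one. Take $g$ of maximal spectral type $\sigma_g$ and write $g=g_1-g_2+ig_3-ig_4$ with $g_j\ge0$. For $t>0$ put
$$g(t)=\sum_{j=1}^4t^{j-1}g_j,\qquad S_t=\{d\sigma_{g(t)}/d\sigma_g=0\}.$$
By the Vandermonde determinant, the spectral projection on the intersection of $S_t$ for four distinct $t$ kills every $g_j$. Such an intersection is therefore $\sigma_g$-null. Hence $\sum_t\sigma_g(S_t)\le3\|g\|^2$, and $\sigma_g(S_t)=0$ for some $t$. This $g(t)\ge0$ has maximal spectral type.

Theorem 1 now applies. By (2), each $P_A$ with $A\in\mathcal D\cap\mathcal M$ is a self-joining. An ergodic self-joining is extreme, so it is one of them. ∎

## 5. Griffiths' Meixner question

Keep $p$, $u^{(k)}$ and the polytope $\mathcal Z$ of (9). Fix $\theta>0$ and put $c=\theta/(1+\theta)$. Write $S=\sum p_is_i$ and $T=\sum p_it_i$.

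For $\alpha>0$, let $P_\alpha$ be the law on $\mathbb Z_+^d$ with generating function $((1-c)/(1-cS))^\alpha$. The multivariate Meixner polynomials $M_n$ form an orthogonal basis of polynomials for $P_\alpha$ [G, Theorem 4]. They are the coefficients of $w^n$ in
$$G(x,w)=(1-w_0)^{-\alpha-|x|}\prod_i\Big(1-\frac{w_0}c+\sum_{k\ge1}u_i^{(k)}w_k\Big)^{x_i}.$$
Call $\rho$ *$\alpha$-Lancaster* if some coupling of $P_\alpha$ with itself satisfies $\mathbb E[M_n(Y)\mid X]=\rho_nM_n(X)$ for all $n$.

In our coordinates, the condition of [G, Theorem 5] is
$$R_{ij}(z)\ge z_0\,\kappa\,p_j\quad\text{for all }i,j,\qquad\text{where }\kappa=\frac{\theta(1-z_0)}{1+\theta(1-z_0)}.\tag{10}$$
For hypergroup bases, Griffiths shows that $z^n$ is $\alpha$-Lancaster for all $\alpha$ exactly when (10) holds. For a mixture $\int z^n\pi(dz)$, it thus suffices that (10) hold $\pi$-almost surely. He leaves open whether this is necessary.

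**Theorem 5.** *Let $d\ge2$, and let $p$, $\theta$ and the basis be arbitrary.*

**(i)** *Put $\eta=c/216$ and*
$$z=\Big(\frac3{4-c},\frac{3(1+\eta)}4,\dots,\frac{3(1+\eta)}4\Big),\qquad z'=\Big(\frac1{2-c},\frac14,\dots,\frac14\Big).$$
*Then $z,z'\in\mathcal Z$ and $z$ violates (10), but $\rho_n=\frac12(z^n+z'^{\,n})$ is $\alpha$-Lancaster for every $\alpha>0$.*

**(ii)** *Let $\pi$ be a probability measure on $\mathcal Z$ under which $z_0$ is constant. If its moments are $\alpha$-Lancaster for one $\alpha$, then (10) holds $\pi$-almost surely.*

Moments determine a measure on $\mathcal Z$, so (i) answers the question negatively. By (ii), every counterexample needs at least two values of $z_0$.

*Proof.* We use the parametrization of [G]. For a point of $\mathcal Z$ with $0<z_0<1$, put
$$\beta=z_0(1-\kappa)=1-\frac\kappa c,\qquad Q_{ij}=\frac{R_{ij}/z_0-\kappa p_j}{1-\kappa}.$$
The rows of $Q$ sum to one, $p_iQ_{ij}$ is symmetric, and $Qu^{(k)}=(z_k/\beta)u^{(k)}$ for $k\ge1$. Condition (10) says that $Q$ has nonnegative entries.

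Define a signed kernel $K_z$ by
$$\sum_yK_z(x,y)t^y=B^\alpha\prod_i\big(1-\beta+\beta B\,(Qt)_i\big)^{x_i},\qquad B=\frac{1-\kappa}{1-\kappa T}.\tag{11}$$
The series converges absolutely for $\max|t_j|<1/\kappa$, and the rows of $K_z$ sum to one.

For $w$ near $0$, substitute
$$t_j=\frac{1-w_0/c+\sum_{k\ge1}u_j^{(k)}w_k}{1-w_0}.$$
Then $B=(1-w_0)/(1-z_0w_0)$, and the $i$th bracket in (11) becomes
$$\frac{1-z_0w_0/c+\sum_{k\ge1}u_i^{(k)}z_kw_k}{1-z_0w_0}.$$
Thus $\sum_yK_z(x,y)G(y,w)=G(x,(z_kw_k)_k)$, which means that $K_zM_n=z^nM_n$.

Put $\lambda=(c-\kappa)(1-\kappa)$. Summing (11) against $P_\alpha(x)s^x$ shows that $P_\alpha(x)K_z(x,y)$ has, near the origin, the generating function
$$[(1-c)(1-\kappa)]^\alpha\Big[(1-\kappa S)(1-\kappa T)-\lambda\sum_{i,j}p_iQ_{ij}s_it_j\Big]^{-\alpha}.\tag{12}$$
This is symmetric in $s$ and $t$. Hence an average of two such kernels, if nonnegative, defines a coupling of $P_\alpha$ with itself.

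*Proof of (i).* At both points, $R_{ij}=z_1\delta_{ij}+(z_0-z_1)p_j$ with $0<z_1<z_0<1$. So both lie in $\mathcal Z$. Both have $Q_{ij}=\sigma\delta_{ij}+(1-\sigma)p_j$, with respective parameters
$$(\kappa,\sigma)=(c/4,\,1+\eta),\qquad(\kappa',\sigma')=(c/2,\,1/2).$$
At $z$ the off-diagonal entries of $Q$ are negative, so (10) fails. It remains to prove that $K_z+K_{z'}\ge0$.

Put $D=\sum p_is_it_i$. The double sum in (12) equals $\sigma D+(1-\sigma)ST$. Expand (12) as a power series in three independent variables $D,S,T$. With $\gamma=\alpha+k$, the binomial series gives the coefficient of $D^kS^aT^b$ as
$$(1-c)^\alpha\,\frac{(\alpha)_k(\gamma)_a(\gamma)_b}{k!\,a!\,b!}\;W\,F_a(\zeta),$$
where $(\cdot)_m$ is the rising factorial and
$$W=(1-\kappa)^\gamma\big((c-\kappa)\sigma\big)^k\kappa^{a+b},\qquad\zeta=\frac{\lambda(1-\sigma)}{\kappa^2},\qquad F_a(\zeta)=\sum_m\frac{(-a)_m(-b)_m}{(\gamma)_m\,m!}\zeta^m.$$
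Since $D,S,T$ have nonnegative coefficients in $s,t$, it suffices to show
$$WF_a(\zeta)+W'F_a(\zeta')\ge0.\tag{13}$$

Here $\zeta=-\delta$ with $\delta=(1-c/4)/18<1/18$, while $\zeta'=(1-c/2)/c>1/2$. The polynomial $F_a$ has nonnegative coefficients, so $|F_a(\zeta)|\le F_a(\zeta')$.

*Case $a+b\ge3\gamma$.* Using $k\le\gamma$,
$$\frac{W'}W=\Big(\frac{1-c/2}{1-c/4}\Big)^\gamma\big(3(1+\eta)\big)^{-k}\,2^{a+b}\ge\Big(\frac23\Big)^\gamma4^{-\gamma}8^\gamma\ge1.$$
So (13) holds.

*Case $a+b<3\gamma$.* We show that $F_a(-\delta)>0$. Write $F_n=F_n(-\delta)$, with $b$ and $\gamma$ fixed. Then $F_0=1$, and the three-term recurrence of the one-variable Meixner polynomials [KLS, §9.10] reads
$$(n+\gamma)(F_{n+1}-F_n)=n(1+\delta)(F_n-F_{n-1})-\delta bF_n.$$
Let $n<a$. Suppose $F_n>0$ and, if $n\ge1$, that $F_{n-1}\le\frac65F_n$. Since $(1+\delta)/5\le\frac16+\frac1{18}$, the right side is at least
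$$-\Big(\frac{n(1+\delta)}5+\delta b\Big)F_n\ge-\Big(\frac n6+\frac{n+b}{18}\Big)F_n\ge-\frac{n+\gamma}6F_n.$$
Thus $F_{n+1}\ge\frac56F_n>0$. By induction $F_a>0$, and (13) follows.

*Proof of (ii).* If $z_0\in\{0,1\}$, then (10) holds on $\mathcal Z$ automatically. Otherwise $\beta\in(0,1)$ and $\kappa$ are constants.

Let $K$ be the transition kernel of the coupling. We have $K(x,y)\le P_\alpha(y)/P_\alpha(x)$, so $K(x,\cdot)$ has exponential tails. So does $\int K_z(x,\cdot)\,\pi(dz)$, by (11). These two measures give the same integral to each $M_n$, hence to every polynomial. They therefore coincide.

Fix $y$ and take $x=Ne_i$. By (11), $(1-\beta)^{-N}K(Ne_i,y)$ is a polynomial in $N$ of degree at most $|y|$. Its coefficient of $N^{|y|}$ is
$$\Big(\frac\beta{1-\beta}\Big)^{|y|}\frac{(1-\kappa)^{\alpha+|y|}}{y!}\int\prod_jQ_{ij}^{y_j}\,d\pi.$$
Letting $N\to\infty$ shows that all these integrals are nonnegative. The rows of $Q$ sum to one, so
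$$\int Q_{ij}^m(1-Q_{ij})^l\,d\pi\ge0\qquad(m,l\ge0).$$
By Hausdorff's moment theorem, the bounded variable $Q_{ij}$ lies in $[0,1]$ almost surely. This gives (10). ∎

Two problems are not settled here. One is the full description of the Meixner Lancaster sequences. The other is whether the existence part of Theorem 1 survives without a separating vector.

## References

[B] S. Bochner, Positive zonal functions on spheres, *Proc. Nat. Acad. Sci. USA* 40 (1954).

[BM] C. Berg and P. H. Maserick, Exponentially bounded positive definite functions, *Illinois J. Math.* 28 (1984).

[G] R. C. Griffiths, Lancaster distributions and Markov chains with multivariate Poisson–Charlier, Meixner and Hermite–Chebycheff polynomial eigenfunctions, arXiv:1412.3931.

[GM] R. C. Griffiths and R. K. Milne, A class of bivariate Poisson processes, *J. Multivariate Anal.* 8 (1978).

[JRR] É. Janvresse, E. Roy and T. de la Rue, Poisson suspensions and SuShis, arXiv:1509.07802.

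[K] A. E. Koudou, Lancaster bivariate probability distributions with Poisson, negative binomial and gamma margins, *Test* 7 (1998).

[KLS] R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues*, Springer, 2010.

[LP] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[LPT] M. Lemańczyk, F. Parreau and J.-P. Thouvenot, Gaussian automorphisms whose ergodic self-joinings are Gaussian, *Fund. Math.* 164 (2000).

[R] E. Roy, Poisson suspensions and infinite ergodic theory, arXiv:0801.2667.

[S] D. Surgailis, On multiple Poisson stochastic integrals and associated Markov semigroups, *Probab. Math. Statist.* 3 (1984).

[SB] O. V. Sarmanov and Z. N. Bratoeva, Probabilistic properties of bilinear expansions of Hermite polynomials, *Theory Probab. Appl.* 12 (1967).

[TT] S. Tyan and J. B. Thomas, Characterization of a class of bivariate distribution functions, *J. Multivariate Anal.* 5 (1975).
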